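\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Conditional moments and uniqueness in law\\ for polynomial Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
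\maketitle

\begin{abstract}
The moment formula for polynomial Volterra processes gives uniqueness in law when the marginals are determined by their moments. This hypothesis already fails for geometric Brownian motion. We extend the formula to moments conditional on an auxiliary Brownian motion that carries the multiplicative part of the noise. We then show that the moment equations determine the law whenever the remaining covariance has linear growth, or does so block by block in a triangular system. The kernel is only assumed to be locally square-integrable. In dimension one this gives uniqueness in law with no further hypothesis. In any dimension it covers all convex state spaces with noise vanishing on the boundary, apart from one hyperbolic family.
\end{abstract}

\section{Introduction}

Polynomial processes \cite{CKT,FL} are Markov processes whose moments solve linear ODEs. These equations are useful for computation, and they also lead to well-posedness when the diffusion matrix degenerates on the boundary of the state space. Abi Jaber, Cuchiero, Pelizzari, Pulido and Svaluto-Ferro \cite{PVP} carried the theory over to stochastic Volterra equations with affine drift and quadratic diffusion matrix. Their main moment formula \cite[Theorem 3.3]{PVP} characterizes the moments by deterministic integral equations. They deduce uniqueness in law provided that, for every solution $X$ and every $t$, the law of $X_t$ is determined by its moments \cite[Theorem 3.12]{PVP}.

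This proviso holds for bounded and for affine processes, which have exponential moments. It fails for the lognormal law \cite{Heyde}. For diffusions, pathwise arguments fill part of the gap \cite[Section 4]{FL}. For Volterra equations, pathwise uniqueness is known for Lipschitz coefficients \cite{BM} and for scalar equations with regular kernels \cite{AE,PS}. For the kernel $t^{H-1/2}$ with $H<1/2$ it is known for H\"older exponents above $1/(1+2H)$ \cite{MS}, and it is false for the square root \cite{Huber,XZ}. Weak uniqueness has been obtained for affine equations \cite{MS,ALP} and for nondegenerate noise \cite{Ham1}. None of these results applies to the nonnegative solutions of
\begin{equation}\label{eq:FS}
X_t=x_0+\int_0^t(t-s)^{H-1/2}\Big(b(X_s)\,ds+\sqrt{X_s+X_s^2}\,dW_s\Big),\qquad 0<H<\tfrac12 .
\end{equation}
The noise in \eqref{eq:FS} is degenerate and not affine, and the moments can grow faster than $e^{cn^2}$ for some $c>0$; see Example~\ref{ex:growth}.

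We show that the moment equations nevertheless determine the law of \eqref{eq:FS} and of a large class of multivariate equations. We split off the multiplicative part of the noise and realize it by a Brownian motion $B$. The enlarged system is again polynomial, so its moments are known. Since $B$ is Gaussian, the moments of $X$ conditional on $B$ are known as well, and these grow slowly enough to determine the conditional law.

Conditioning on an environment is a familiar idea for superprocesses \cite{Mytnik,Xiong}. Solving a moment problem fibre by fibre goes back at least to \cite{Nussbaum}. A hierarchical uniqueness criterion for polynomial diffusions, based on pathwise arguments, appears in \cite[Section 4]{FL}. Our argument needs no dual equation and no positivity, monotonicity or regularity of the kernel.

Section~\ref{sec:def} states the uniqueness result, Theorem~\ref{thm:main}, and derives its consequences. Corollary~\ref{cor:one} removes the determinacy hypothesis altogether in dimension one. Corollary~\ref{cor:convex} treats convex domains under the boundary condition used for the unit ball in \cite{PVP}. Corollary~\ref{cor:orthant} gives weak well-posedness on the orthant. We do not settle uniqueness for \emph{all} multivariate polynomial Volterra processes, and Remark~\ref{rem:open} describes the simplest case left out.

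Section~\ref{sec:moments} contains the conditional moment formula, Theorem~\ref{thm:formula}, which extends the main moment formula of \cite{PVP}. It also contains the conditional tail estimate and the proof of Theorem~\ref{thm:main}. Appendix~\ref{app} collects elementary convolution estimates.

\medskip\noindent\textbf{Notation:} $|\cdot|$ is the Euclidean or Frobenius norm, $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $e_i$ is the $i$-th canonical vector. Subscripts denote coordinates and superscripts denote blocks of coordinates. Kernels are extended by zero to negative times, and $\chi^{*n}$ is the $n$-fold convolution of $\chi$. Stochastic integrals that depend on parameters are taken in jointly measurable versions. The constant $C$ may change from line to line.

\section{Definition and uniqueness of polynomial Volterra processes}\label{sec:def}

Fix a closed set $E\subseteq\R^d$ and the following data:
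\begin{itemize}
\item an initial curve $g_0\in C(\R_+,\R^d)$ and a kernel $K\in L^2_{\rm loc}(\R_+,\R^{d\times d})$;
\item an affine map $b(x)=b_0+\sum_i b_ix_i$ from $\R^d$ to $\R^d$;
\item a symmetric matrix $a(x)$ whose entries are polynomials of degree at most two, and which is positive semidefinite for $x\in E$.
\end{itemize}
A \emph{weak solution} is a continuous adapted $E$-valued process $X$, on some filtered probability space $(\Omega,\F,(\F_t),\P)$ with a Brownian motion $W^0$, such that for every $t$, almost surely,
\begin{equation}\label{eq:SVE}
X_t=g_0(t)+\int_0^tK(t-s)\,dZ_s,\qquad dZ_s=b(X_s)\,ds+\sigma(X_s)\,dW^0_s .
\end{equation}
Here $\sigma$ is a Borel, possibly rectangular, matrix function with $\sigma\sigma^\top=a$ on $E$. As for the unit ball in \cite{PVP}, this identity is required only on the state space. Every weak solution satisfies
\begin{equation}\label{eq:mom}
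\sup_{t\le T}\E[|X_t|^p]<\infty,\qquad p,T<\infty .
\end{equation}
This is \cite[Proposition 2.1]{PVP}; the proof is recalled in Appendix~\ref{app}.

We call a family of affine maps $\ell_k(x)=c_k+L_kx$ from $\R^d$ to $\R^d$, $k=1,\dots,m$, \emph{admissible} if the \emph{residual covariance}
\begin{equation}\label{eq:r}
r(x)=a(x)-\sum_{k=1}^m\ell_k(x)\ell_k(x)^\top
\end{equation}
is positive semidefinite on $E$. The empty family, $m=0$, is admissible.

\begin{assumption}\label{ass}
There are an admissible family and, after a linear change of coordinates, a splitting $x=(x^1,\dots,x^q)$ into blocks with the following properties.
\begin{enumerate}
\item[(i)] The matrices $K(t)$ and $L_1,\dots,L_m$ are block lower triangular.
\item[(ii)] For all $j\le q$ and $N<\infty$ there is a constant $C_N$ such that
\[
|b^j(x)|+\Tr r^{jj}(x)\le C_N(1+|x^j|)
\]
for all $x\in E$ with $|x^1|,\dots,|x^{j-1}|\le N$.
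\end{enumerate}
\end{assumption}

For $q=1$ the assumption puts no restriction on $K$ or $b$. It says only that, for some admissible family,
\begin{equation}\label{eq:lin}
\Tr r(x)\le C(1+|x|),\qquad x\in E.
\end{equation}
Bounded and affine processes satisfy \eqref{eq:lin} with $m=0$. For $q>1$ no growth condition is imposed on the off-diagonal blocks of $r$.

\begin{theorem}[Uniqueness in law without determinacy]\label{thm:main}
Under Assumption~\ref{ass}, any two weak solutions to \eqref{eq:SVE} have the same law.
\end{theorem}

The proof is given in Section~\ref{sec:uniq}.

\begin{remark}\label{rem:lip}
If $a$ is positive semidefinite on all of $\R^d$, uniqueness in law holds with no assumption, for a classical reason. The root $a^{1/2}$ is then Lipschitz \cite[Theorem 5.2.3]{SV}. On an extension of the probability space, any weak solution solves \eqref{eq:SVE} with $\sigma=a^{1/2}$; take $\Sigma=a^{1/2}$ in the proof of Lemma~\ref{lem:split}. It is therefore the limit of the Picard iterates, whose laws are determined by the data. The difficulty thus lies in state spaces with a boundary.
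\end{remark}

\subsection{Polynomial Volterra processes on the line, on convex domains and on the orthant}

\begin{corollary}[Dimension one]\label{cor:one}
If $d=1$, uniqueness in law holds for \eqref{eq:SVE} for all data $(g_0,K,b,a)$.
\end{corollary}

\begin{proof}
By continuity we may take $E$ to be the connected component of $\{a\ge0\}$ that contains $g_0(0)$. Let $A$ be the coefficient of $x^2$ in $a$. We verify \eqref{eq:lin} in each case.

If $A\le0$, take $m=0$. If $a(x)=A(x-x_*)^2+c$ with $A>0$ and $c\ge0$, take $\ell_1(x)=\sqrt A(x-x_*)$, so that $r=c$. Otherwise $A>0$ and $a$ has two roots $x_-<x_+$. If $E=[x_+,\infty)$, take $\ell_1(x)=\sqrt A(x-x_+)$. Then $r(x)=A(x_+-x_-)(x-x_+)$ is affine and nonnegative on $E$. The case $E=(-\infty,x_-]$ is symmetric.
\end{proof}

The last case, which includes \eqref{eq:FS}, is the one that is neither bounded, affine nor Lipschitz. The next result uses the condition of \cite[Theorem 5.1]{PVP} that the noise vanishes on the boundary.

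\begin{corollary}[Convex domains]\label{cor:convex}
Let $E$ be closed and convex with nonempty interior, and let $a=0$ on $\partial E$. Then uniqueness in law holds for all $(g_0,K,b)$, except possibly when $a(x)=\gamma(x)A$ for a constant matrix $A$ and a scalar polynomial $\gamma$ with indefinite quadratic part.
\end{corollary}

\begin{proof}
For $E=\R^d$ use Remark~\ref{rem:lip}. Suppose next that $E=\{h\ge0\}$ is a half-space, with $h$ affine. Then $a=hA(\cdot)$, where $A(\cdot)$ is affine and positive semidefinite on $E$. Positivity forces $A(\cdot)$ to be constant along lines parallel to $\partial E$. Hence $a=hA_0+h^2A_1$ with $A_0,A_1$ positive semidefinite. The maps $\ell_k=hA_1^{1/2}e_k$ give $r=hA_0$, and \eqref{eq:lin} holds.

In all other cases, consider the set $O$ of directions $v$ such that neither $v$ nor $-v$ lies in the recession cone of $E$. This set is open. It is nonempty, since otherwise the recession cone would contain a half-space. Fix an interior point $x_*$. For $v\in O$, the line $x_*+\R v$ meets $\partial E$ on both sides of $x_*$. A polynomial of degree at most two that vanishes on $\partial E\cup\{x_*\}$ therefore vanishes on all these lines, and so vanishes identically.

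It follows that either $a\equiv0$, or $a=\gamma\,a(x_*)$ with $\gamma=0$ on $\partial E$ and $\gamma(x_*)=1$. In the second case the quadratic part of $\gamma$ is negative on $O$. Unless it is indefinite, it is negative semidefinite. Then $\gamma(x)\le C(1+|x|)$, and \eqref{eq:lin} holds with $m=0$.
\end{proof}

\begin{corollary}[The orthant]\label{cor:orthant}
Let $E=\R_+^d$ and
\[
a(x)=\diag(x)\,\alpha\,\diag(x)+\diag\Big(x_i\big(\phi_i+\textstyle\sum_l\pi_{il}x_l\big)\Big)_{i\le d},
\]
where $\alpha$ is positive semidefinite and $\phi_i,\pi_{il}\ge0$. Suppose the coordinates can be grouped into blocks so that $K$ and the linear part of $b$ are block lower triangular and $\pi$ is strictly block lower triangular. Then uniqueness in law holds. In particular, it holds for all $K$ and $b$ when $\pi=0$.

Suppose in addition that $g_0\equiv x_0\in\R_+^d$, that $e_i^\top b(x)\ge0$ whenever $x\in\R^d_+$ and $x_i=0$, and that $K(t)=\diag(t^{H_i-1/2})$ with $H_i\in(0,1/2]$. Then \eqref{eq:SVE} is weakly well posed.
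\end{corollary}

\begin{proof}
Write $\alpha=\sum_kv_kv_k^\top$ and take $\ell_k(x)=\diag(v_k)x$. Then $r$ is the second term of $a$, and Assumption~\ref{ass} holds. For existence we use \cite[Theorem 3.6]{ALP}. For these kernels, it gives an $\R_+^d$-valued solution whenever the coefficients are continuous with linear growth and, on $\{x_i=0\}$, the $i$-th drift is nonnegative and the $i$-th row of $\sigma$ vanishes. It applies to $b(x^+)$ and $a(x^+)^{1/2}$, where $x^+$ is the componentwise positive part.
\end{proof}

\begin{example}[A ball with random radius]
Let $E=\{x=(y,z)\in\R\times\R^{d-1}:|z|\le y\}$, let $K$ be scalar and $b$ arbitrary, and let
\[
a(x)=\beta\,xx^\top+c^2(y^2-|z|^2)\diag(0,\mathrm I_{d-1}),\qquad\beta\ge0 .
\]
Take $\ell_1(x)=\sqrt\beta\,x$ and the blocks $x^1=y$, $x^2=z$. Then $r^{11}=0$ and $|b(x)|\le C(1+y)$ on $E$, and $E\cap\{y\le N\}$ is compact. So Theorem~\ref{thm:main} applies, although the drift may couple the two blocks in both directions.
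\end{example}

\begin{remark}\label{rem:open}
The natural conjecture is that every polynomial Volterra process is unique in law. We have neither a proof nor a counterexample. The simplest case outside Assumption~\ref{ass} is the mutually catalytic covariance $a(x)=x_1x_2\mathrm I_2$ on $\R_+^2$. An admissible $\ell_k$ must vanish on both axes, hence everywhere, and then condition (ii) fails for $j=1$ along the diagonal. This covariance belongs to the exceptional family of Corollary~\ref{cor:convex}. See \cite{XX} for recent results on catalytic systems without memory. For polynomial processes with jumps the analogous conjecture is false \cite{KK}.
\end{remark}

\section{Conditional moments of polynomial Volterra processes}\label{sec:moments}

Throughout this section we fix a horizon $T$, an admissible family and a weak solution $X$. Assumption~\ref{ass} is not used before Section~\ref{sec:tails}.

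\begin{lemma}\label{lem:split}
On an extension of the filtered probability space there is an $(m+d)$-dimensional Brownian motion $(B,W)$ such that
\begin{equation}\label{eq:split}
dZ_t=\sum_{k=1}^m\ell_k(X_t)\,dB_{k,t}+dS_t,\qquad S_t=\int_0^tb(X_s)\,ds+\int_0^tr(X_s)^{1/2}dW_s .
\end{equation}
Moreover, $W$ is a Brownian motion in the usual augmentation $(\G_t)$ of $\F_t\vee\sigma(B)$.
\end{lemma}

\begin{proof}
The matrix $\Sigma=(\ell_1,\dots,\ell_m,r^{1/2})$ satisfies $\Sigma\Sigma^\top=a$ on $E$. Let $\Sigma^+$ be its Moore--Penrose inverse and let $\beta$ be an independent $(m+d)$-dimensional Brownian motion. Set
\[
(B,W)=\int(\Sigma^+\sigma)(X)\,dW^0+\int(\mathrm I-\Sigma^+\Sigma)(X)\,d\beta .
\]
This is a Brownian motion by L\'evy's theorem. Since $\Sigma\Sigma^+\sigma=\sigma$ on $E$, we obtain \eqref{eq:split}. Finally, $\F_t$, the increments of $B$ after $t$ and the increments of $W$ after $t$ are mutually independent, and the first two generate $\F_t\vee\sigma(B)$.
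\end{proof}

We can thus integrate against $S$ processes that depend on the whole path of $B$. For $(\F_t)$-progressive integrands, the integrals in the two filtrations agree. Let $\varphi$ be $(\G_t)$-progressive with $\varphi_s$ independent of $\F_s$ for almost every $s$. The Burkholder--Davis--Gundy and Minkowski inequalities, independence and \eqref{eq:mom} give
\begin{equation}\label{eq:bdg}
\Big\|\sup_{u\le T}\Big|\int_0^u\varphi_s\,dS_s\Big|\Big\|_p^2\le C\int_0^T\|\varphi_s\|_p^2\,ds,\qquad p\ge2 .
\end{equation}

\subsection{Variation of constants with a random kernel}

We first solve the multiplicative part of the equation by a chaos expansion; see \cite{Ham2} for related variation of constants formulas. Put $\chi=|K|^2$ and $\Lambda=\sum_k|L_k|^2$. For $s<t$ let $R_0(t,s)=K(t-s)$ and, for $n\ge1$,
\[
R_n(t,s)=\sum_{k_1,\dots,k_n}\int_{s<v_1<\dots<v_n<t}K(t-v_n)L_{k_n}K(v_n-v_{n-1})\cdots L_{k_1}K(v_1-s)\,dB_{k_1,v_1}\cdots dB_{k_n,v_n}.
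\]
The It\^o isometry gives $\|R_n(t,s)\|_2^2\le\Lambda^n\chi^{*(n+1)}(t-s)$. Hypercontractivity \cite[Theorem 5.10]{Janson} gives $\|R_n\|_p\le(p-1)^{n/2}\|R_n\|_2$ for $p\ge2$. By the Cauchy--Schwarz inequality, $R=\sum_{n\ge0}R_n$ therefore satisfies
\begin{equation}\label{eq:rho}
\|R(t,s)\|_p^2\le\rho_p(t-s),\qquad\rho_p=2\sum_{n\ge0}\big(2(p-1)\Lambda\big)^n\chi^{*(n+1)} .
\end{equation}
By Lemma~\ref{lem:conv}, $\rho_p\in L^1([0,T])$. We set $R(t,s)=0$ for $s\ge t$, and also on the null set of lags $t-s$ at which some $\rho_p$ is infinite. Note that $R(t,s)$ is a function of the increments of $B$ on $[s,t]$. In particular, it is independent of $\F_s$.

Consider the operator
\[
(\Kc U)_t=\sum_k\int_0^tK(t-s)L_kU_s\,dB_{k,s}
\]
on $(\F_t)$-progressive processes, up to modification, with norm $(\sup_{t\le T}e^{-\lambda t}\E[|U_t|^2])^{1/2}$. It is a contraction for large $\lambda$, by Lemma~\ref{lem:conv}. Define
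\[
Y=\sum_{n\ge0}\Kc^nf,\qquad f_t=g_0(t)+\sum_k\int_0^tK(t-s)c_k\,dB_{k,s}.
\]
Both $Y$ and $R$ are functionals of $B$ that depend only on $g_0$, $K$ and the $\ell_k$.

\begin{lemma}\label{lem:voc}
For every $t\le T$, almost surely,
\begin{equation}\label{eq:voc}
X_t=Y_t+\int_0^tR(t,s)\,dS_s .
\end{equation}
\end{lemma}

\begin{proof}
Put $D_t=\int_0^tK(t-s)\,dS_s$. By \eqref{eq:split} we have $X=f+D+\Kc X$. In view of \eqref{eq:mom}, this gives $X=Y+\sum_n\Kc^nD$. We claim that $(\Kc^nD)_t=\int_0^tR_n(t,s)\,dS_s$.

Let $\Delta=\{0<s<v_1<\dots<v_n<t\}$ and fix indices $i,k_1,\dots,k_n$. For $\psi\in L^2(\Delta)$ define
\begin{align*}
I(\psi)&=\int_0^t\int_0^{v_n}\!\!\cdots\int_0^{v_1}\psi\;dS_{i,s}\,dB_{k_1,v_1}\cdots dB_{k_n,v_n},\\
J(\psi)&=\int_0^t\Big(\int_{s<v_1<\dots<v_n<t}\psi\;dB_{k_1,v_1}\cdots dB_{k_n,v_n}\Big)dS_{i,s}.
\end{align*}
The first is an iterated integral in $(\F_t)$. In the second, the outer integral is taken in $(\G_t)$. By the It\^o isometry and \eqref{eq:bdg}, both are bounded linear maps from $L^2(\Delta)$ to $L^2(\P)$. If $\psi$ is the indicator of a product of intervals contained in $\Delta$, both equal the same product of increments. Such indicators span a dense subspace, so $I=J$.

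Applying this to the entries of the matrix product that defines $R_n$ proves the claim. We may sum over $n$ by \eqref{eq:bdg} and the bounds on $R_n$.
\end{proof}

\subsection{The conditional moment formula}

As in \cite{PVP}, we use forward processes. Here they are built from $R$ and stopped at maturity:
\[
G_u(t)=Y_t+\int_0^{u\wedge t}R(t,s)\,dS_s,\qquad u,t\in[0,T].
\]
Thus $G_u(t)=X_t$ for $u\ge t$. For a word $w=(i_1,\dots,i_n)\in\{1,\dots,d\}^n$ and $\mathbf t=(t_1,\dots,t_n)$, set
\[
\mu_w(u;\mathbf t)=\E\Big[\prod_{l=1}^nG_{i_l,u}(t_l)\,\Big|\,B\Big],\qquad\mu_\emptyset=1 .
\]
For $u\ge\max_lt_l$ this is a conditional mixed moment of $X$. For a matrix or vector valued polynomial $P(x)=P_0+\sum_iP_ix_i+\sum_{i,j}P_{ij}x_ix_j$, write
\[
\mu_w[P](s;\mathbf t)=P_0\,\mu_w(s;\mathbf t)+\sum_iP_i\,\mu_{(i,w)}(s;s,\mathbf t)+\sum_{i,j}P_{ij}\,\mu_{(i,j,w)}(s;s,s,\mathbf t).
\]
A subscript $-l$ or $-l,-h$ on $w$ or $\mathbf t$ means that those entries are deleted.

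\begin{theorem}[Conditional moment formula]\label{thm:formula}\leavevmode
\begin{enumerate}
\item[(i)] For all $w$, $u$ and $\mathbf t$, almost surely,
\begin{equation}\label{eq:formula}
\begin{split}
\mu_w(u;\mathbf t)=\prod_{l=1}^nY_{i_l,t_l}&+\sum_l\int_0^ue_{i_l}^\top R(t_l,s)\,\mu_{w_{-l}}[b](s;\mathbf t_{-l})\,ds\\
&+\sum_{l<h}\int_0^ue_{i_l}^\top R(t_l,s)\,\mu_{w_{-l,-h}}[r](s;\mathbf t_{-l,-h})\,R(t_h,s)^\top e_{i_h}\,ds .
\end{split}
\end{equation}
\item[(ii)] If $m=0$, so that $(Y_t,R(t,s),r)=(g_0(t),K(t-s),a)$, then $(\mu_w)$ is the only family of bounded measurable functions with $\mu_\emptyset=1$ that solves \eqref{eq:formula}. In particular, all weak solutions have the same mixed moments.
\item[(iii)] For every $m$, the conditional moment $\E[X_{i_1,t_1}\cdots X_{i_n,t_n}\mid B]$ is the same function of $B$ for all weak solutions.
\end{enumerate}
\end{theorem}

For $m=0$ and $u\le\min_lt_l$, equation \eqref{eq:formula} is the main moment formula of \cite{PVP}. The statement on mixed moments in (ii) is obtained in \cite[Section 3.4]{PVP} by a recursion.

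\begin{proof}
(i) By \eqref{eq:mom}, \eqref{eq:bdg}, \eqref{eq:rho} and \eqref{eq:voc}, the variables $Y_t$ and $\sup_u|G_u(t)|$ are bounded in every $L^p$, uniformly in $t\le T$. The process $u\mapsto G_u(t)$ is a continuous $(\G_u)$-semimartingale, with drift $R(t,u)b(X_u)$ and diffusion coefficient $R(t,u)r(X_u)^{1/2}$.

Apply It\^o's formula to $\prod_lG_{i_l,u}(t_l)$. By H\"older's inequality and \eqref{eq:rho}, the finite variation part is integrable and the local martingale part is a martingale. Now condition on $\sigma(B)\subseteq\G_0$. Since $Y$ and $R$ are $\sigma(B)$-measurable and $X_s=G_s(s)$, we obtain \eqref{eq:formula}.

(ii) The functions $\mu_w$ are bounded by the first step of (i). Because $b$ is affine and $a$ is quadratic, the equations for words of length at most $n$ form a closed system. For two bounded solutions, let $\delta_\lambda$ be the supremum of $e^{-\lambda u}|\mu_w-\mu'_w|(u;\mathbf t)$ over these words and all arguments. Using $2|K(t_l-s)||K(t_h-s)|\le\chi(t_l-s)+\chi(t_h-s)$, we get
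\[
\delta_\lambda\le C\delta_\lambda\sup_{u,t\le T}\int_0^ue^{-\lambda(u-s)}(|K|+\chi)(t-s)\,ds .
\]
By Lemma~\ref{lem:conv}, the right side of \eqref{eq:formula} is thus a contraction for large $\lambda$, and $\delta_\lambda=0$.

Part (iii) is proved in Section~\ref{sec:uniq}.
\end{proof}

\begin{remark}
The drift can be absorbed into $g_0$ and $K$ as in \cite[Section 3.2]{PVP}, so suppose that $b=0$. If $r$ is affine, the right side of \eqref{eq:formula} involves only shorter words. The conditional moments are then given by an explicit recursion, even though $X$ need not be affine. For $d=1$ the first two are
\[
\E[X_t\mid B]=Y_t,\qquad\E[X_t^2\mid B]=Y_t^2+\int_0^tR(t,s)^2\,r(Y_s)\,ds .
\]
\end{remark}

\begin{example}\label{ex:growth}
Consider \eqref{eq:FS} with $x_0>0$ and $b\equiv b_0\ge0$. On $(0,T]$ we have $K\ge k_0:=T^{H-1/2}$. Take $m=0$ and solve \eqref{eq:formula} by iteration. All terms are nonnegative. Keep only the term coming from $x^2$ in $a$, and put $c=k_0^2n(n-1)/2$. By induction, the $N$-th iterate of order $n$ is at least $x_0^n\sum_{j\le N}(cu)^j/j!$ for $u\le\min_lt_l$. Hence
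\[
\E[X_t^n]\ge x_0^n\exp\big(k_0^2\,n(n-1)\,t/2\big).
\]
For $t>0$, $X_t$ therefore has no exponential moment, and Carleman's condition fails. By contrast, Remark~\ref{rem:growth} shows that the conditional moments grow at most like $(Cn)^n$.
\end{example}

\subsection{Conditional exponential moments}\label{sec:tails}

We call a random vector $U$ \emph{tame} over a $\sigma$-algebra $\Hc$ if, for every $\delta>0$, there are $A\in\Hc$ and $\varepsilon>0$ such that
\[
\P(A)>1-\delta,\qquad\E[1_Ae^{\varepsilon|U|}]<\infty .
\]
By H\"older's inequality, finitely many tame vectors together form a tame vector. Under Assumption~\ref{ass}, let $\Hc_j$ be generated by the paths on $[0,T]$ of $B$ and of $X^i,S^i$ for $i\le j$. In particular, $\Hc_0$ is generated by $B$.

\begin{proposition}\label{prop:tame}
Under Assumption~\ref{ass}, the vector $U_t=(X^j_t,S^j_t)$ is tame over $\Hc_{j-1}$ for all $1\le j\le q$ and $t\le T$.
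\end{proposition}

\begin{proof}
By Assumption~\ref{ass}(i), $R$ is block lower triangular. Lemma~\ref{lem:voc} therefore gives
\[
U_t=\begin{pmatrix}H_t\\0\end{pmatrix}+\int_0^t\widehat R(t,s)\,dS^j_s,\qquad
\widehat R=\begin{pmatrix}R^{jj}\\\mathrm I\end{pmatrix},\qquad
H_t=Y^j_t+\sum_{i<j}\int_0^tR^{ji}(t,s)\,dS^i_s .
\]
By the proof of that lemma, the last integrals are $L^2$-limits of polynomials in increments of $B$ and $S^i$. So $H_t$ is $\Hc_{j-1}$-measurable up to null sets. By \eqref{eq:bdg}, $\sup_{t\le T}\|H_t\|_2<\infty$.

\emph{Step 1: a pathwise linear inequality.} Let $M_t$ be the $dW$-part of $\int_0^t\widehat R(t,s)\,dS^j_s$. For fixed $t$, each of its at most $2d$ coordinates $M_{i,t}$ is the terminal value of a continuous $(\G_s)$-local martingale. Let $Q_{i,t}$ be the terminal quadratic variation of that local martingale. Then
\[
\sum_iQ_{i,t}\le\int_0^t|\widehat R(t,s)|^2\Tr r^{jj}(X_s)\,ds .
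\]
Exponential local martingales are supermartingales and $\sigma(B)\subseteq\G_0$. Hence $\E[e^{\pm M_{i,t}-Q_{i,t}/2}\mid B]\le1$. By convexity, the variable $\xi_t=\sum_i(|M_{i,t}|-Q_{i,t}/2)^+$ satisfies
\begin{equation}\label{eq:xi}
\E[e^{\xi_t/(2d)}\mid B]\le3,\qquad|M_t|\le\xi_t+\frac12\sum_iQ_{i,t}.
\end{equation}

Fix $N$ and let
\[
A_N=\Big\{\sup_{s\le T}|X^i_s|\le N\text{ for all }i<j\Big\}\in\Hc_{j-1}.
\]
Put $y_t=1+|U_t|$ and $h_t=1+|H_t|$. By \eqref{eq:xi} and Assumption~\ref{ass}(ii), for each $t$ we have, almost surely on $A_N$,
\begin{equation}\label{eq:pathwise}
y_t\le h_t+\xi_t+\int_0^t\kappa(t,s)\,y_s\,ds,\qquad\kappa(t,s)=C'_N\big(1+|R(t,s)|^2\big),
\end{equation}
where $C'_N$ is deterministic.

\emph{Step 2: iteration.} Define $\kappa_1=\kappa$, $\kappa_{n+1}(t,s)=\int_s^t\kappa(t,v)\kappa_n(v,s)\,dv$ and $\kappa_\infty=\sum_{n\ge1}\kappa_n$. The factors in $\kappa_n$ depend on increments of $B$ over disjoint intervals, so they are independent. By Minkowski's inequality and \eqref{eq:rho},
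\[
\|\kappa_n(t,s)\|_2\le\bar\kappa^{*n}(t-s),\qquad\bar\kappa=C'_N(1+\rho_4)\in L^1([0,T]).
\]
Lemma~\ref{lem:conv} and the Cauchy--Schwarz inequality show that the variables
\[
\zeta_t=1+\int_0^t\kappa_\infty(t,s)\,ds,\qquad\Theta_t=h_t+\int_0^t\kappa_\infty(t,s)\,h_s\,ds
\]
are integrable. Up to null sets, $\zeta_t$ is $\Hc_0$-measurable and $\Theta_t$ is $\Hc_{j-1}$-measurable.

By Fubini's theorem, almost surely on $A_N$, inequality \eqref{eq:pathwise} holds at almost every time, so we can iterate it. The remainder $\int_0^t\kappa_n(t,s)y_s\,ds$ tends to zero, because $y$ is continuous and $\zeta_t<\infty$. Thus, almost surely on $A_N$,
\begin{equation}\label{eq:bound}
|U_t|\le\Theta_t+\Xi_t,\qquad\Xi_t=\xi_t+\int_0^t\kappa_\infty(t,s)\,\xi_s\,ds .
\end{equation}

\emph{Step 3: conclusion.} The ratio $\Xi_t/\zeta_t$ is the average of $\xi$ under the probability measure $(\delta_t(ds)+\kappa_\infty(t,s)\,ds)/\zeta_t$, which is a function of $B$. Jensen's inequality and \eqref{eq:xi} give
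\begin{equation}\label{eq:exp}
\E\big[e^{\Xi_t/(2d\zeta_t)}\mid B\big]\le3 .
\end{equation}
Choose $N$, and then $N'$, so large that $A=A_N\cap\{\Theta_t\le N',\ \zeta_t\le N'\}$ has probability greater than $1-\delta$. By \eqref{eq:bound} and \eqref{eq:exp}, $\E[1_Ae^{|U_t|/(2dN')}]<\infty$.
\end{proof}

\begin{remark}\label{rem:growth}
Under \eqref{eq:lin} we have $q=1$ and $A_N=\Omega$, and $\Theta_t$ is a function of $B$. Then \eqref{eq:bound} and \eqref{eq:exp} give
\[
\E[|X_t|^n\mid B]^{1/n}\le\Theta_t+6d\,\zeta_t\,n,\qquad n\ge1 .
\]
So the conditional moments in Theorem~\ref{thm:formula} determine the conditional law of $X$ given $B$.
\end{remark}

\subsection{Moments of the enlarged process and uniqueness in law}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:formula}(iii)]
The process $V=(X,B,S)$ solves an equation of the form \eqref{eq:SVE} on $E\times\R^{m+d}$. Its initial curve is $(g_0,0,0)$, its kernel is $\diag(K,\mathrm I_m,\mathrm I_d)$, and its driver is $(Z,B,S)$. With $\ell=(\ell_1,\dots,\ell_m)$, the drift and diffusion matrix of the driver are
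\[
\begin{pmatrix}b\\0\\b\end{pmatrix}(X),\qquad
\begin{pmatrix}a&\ell&r\\\ell^\top&\mathrm I_m&0\\r&0&r\end{pmatrix}(X).
\]
These are affine and quadratic, respectively, and they are the same functions for every weak solution.

Take two weak solutions, and let $\P$ and $\P'$ be the laws of the corresponding processes $V$ on $C([0,T],\R^{2d+m})$. Let $\mathcal P$ be the algebra of polynomials in the values of $V$ at finitely many times. Theorem~\ref{thm:formula}(ii), applied to $V$, shows that $\E[p]=\E'[p]$ for all $p\in\mathcal P$.

We regard the $\Hc_j$ as $\sigma$-algebras on path space and let $\Hc_{-1}$ be trivial. We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
\E[1_Ap]=\E'[1_Ap]\qquad\text{for all }A\in\Hc_j\text{ and }p\in\mathcal P .
\end{equation}
We have just seen this for $j=-1$. Assume it for $j-1$. In particular, $\P=\P'$ on $\Hc_{j-1}$.

Let $U$ collect the values at finitely many times of $B$ if $j=0$, and of $(X^j,S^j)$ if $j\ge1$. Then $U$ is tame over $\Hc_{j-1}$ under both measures. For $j=0$ this holds because $U$ is Gaussian, and for $j\ge1$ it is Proposition~\ref{prop:tame}. Given $\delta>0$, intersect the events obtained for $\P$ and $\P'$. This gives $A_\delta\in\Hc_{j-1}$ and $\varepsilon>0$ such that $\P(A_\delta)=\P'(A_\delta)>1-\delta$ and $1_{A_\delta}e^{\varepsilon|U|}$ is integrable under both measures.

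Fix $A\in\Hc_{j-1}$, $p\in\mathcal P$ and a real vector $\theta$. By the Cauchy--Schwarz inequality, the functions
\[
z\mapsto\E\big[1_{A\cap A_\delta}\,p\,e^{z\theta^\top U}\big],\qquad
z\mapsto\E'\big[1_{A\cap A_\delta}\,p\,e^{z\theta^\top U}\big]
\]
are holomorphic in a strip around the imaginary axis. Their derivatives of every order agree at $z=0$, by the induction hypothesis applied to $p\,(\theta^\top U)^n\in\mathcal P$. Hence the functions agree at $z=\mathrm i$. Letting $\delta\to0$ gives
\[
\E\big[1_A\,p\,e^{\mathrm i\theta^\top U}\big]=\E'\big[1_A\,p\,e^{\mathrm i\theta^\top U}\big].
\]
By uniqueness of Fourier transforms, the finite signed measures $p\,d\P$ and $p\,d\P'$ agree on all sets $A\cap\{U\in\Gamma\}$ with $\Gamma$ Borel. As the times vary, these sets form a $\pi$-system that generates $\Hc_j$. This proves \eqref{eq:induction}.

The step $j=0$ does not use Assumption~\ref{ass}, and it proves Theorem~\ref{thm:formula}(iii). Under Assumption~\ref{ass} we reach $j=q$. Since $\Hc_q$ is the whole Borel $\sigma$-algebra, the choice $p=1$ gives $\P=\P'$. As $T$ is arbitrary, Theorem~\ref{thm:main} follows.
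\end{proof}

\appendix
\section{Convolution estimates}\label{app}

\begin{lemma}\label{lem:conv}
Let $\chi\in L^1([0,T])$ be nonnegative. Then
\[
\lim_{\lambda\to\infty}\ \sup_{u,t\le T}\int_0^ue^{-\lambda(u-s)}\chi(t-s)\,ds=0,
\]
and $\sum_{n\ge1}c^n\chi^{*n}\in L^1([0,T])$ for every $c\ge0$. If $f\ge0$ is bounded and measurable and $f\le C+\chi*f$, then $f\le C(1+\sum_{n\ge1}\|\chi^{*n}\|_{L^1})$.
\end{lemma}

\begin{proof}
Splitting at $u-s=\delta$ bounds the integral by $\sup_{|I|\le\delta}\int_I\chi+e^{-\lambda\delta}\|\chi\|_{L^1}$, where $I$ runs over intervals. This gives the limit. Taking $u=t=T$ shows that $c\int_0^Te^{-\lambda s}\chi(s)\,ds<1$ for large $\lambda$. The series therefore converges by Young's inequality for the weight $e^{-\lambda s}$. The last claim follows by iteration.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mom}]
Let $p\ge2$, $\tau_n=\inf\{t:|X_t|\ge n\}$ and $f_n(t)=\|X_t1_{\{t<\tau_n\}}\|_p^2$. On $E$ we have $|b(x)|+|\sigma(x)|\le C(1+|x|)$. The Burkholder--Davis--Gundy, Minkowski and Cauchy--Schwarz inequalities give $f_n\le C+C|K|^2*f_n$ on $[0,T]$, with $C$ independent of $n$. Since $f_n$ is bounded, Lemma~\ref{lem:conv} bounds it uniformly in $n$. Fatou's lemma concludes the proof.
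\end{proof}

\end{document}
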